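# Near-Optimal Qubit Mapping for Encoding Classical Data into Matrix Product States in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The loss incurred when a data vector of length $d=2^n$ is encoded into a matrix product state (MPS) depends on the order of the qubits. The search of Jeon et al. has a factorial worst-case bound and minimizes the error of one particular truncation procedure. We give a randomized algorithm that optimizes the mapping and the MPS tensors together. For every input, it returns an MPS of the prescribed bond dimension $\chi$ whose squared error is within a factor $1+\varepsilon$ of the minimum over all $n!$ mappings and all such MPS. For fixed $\chi$ and $\varepsilon$ the running time is $d^{1+o(1)}$, and the exponent 1 is optimal. The algorithm expresses the loss as the length of a path through low-rank reduced density operators and sketches all bipartitions in a single transform. We also construct inputs on which the earlier search loses a factor arbitrarily close to $n/2-2$ or more.

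## 1. Introduction

Many quantum algorithms start from a state whose amplitudes hold classical data. Preparing such a state exactly is expensive in general, so it is natural to compress the data first. An MPS with small bond dimension is a convenient compressed form: a short sequential circuit prepares it [1], and it can represent image data well [2]. The standard compression method is MPS-SVD, also called TT-SVD, which truncates one singular value decomposition (SVD) per qubit [3].

Jeon et al. [4] showed that permuting the qubits can reduce the loss considerably. Their uniform-cost search finds the mapping with the smallest MPS-SVD error, with a worst-case bound of $n!=d^{\Theta(\log\log d)}$. Besides this cost, there is a gap in the objective. MPS-SVD does not in general return the closest MPS, and its squared error is only guaranteed to be within a factor $n-1$ of the best one [3].

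Other work treats the order and the tensors separately. Greedy and mutual-information rules choose an order without an approximation guarantee [5,6]. Truong, Skau and Chinomona [7] minimize the storage of an *exact* MPS over all orders in time $O(d^{5/2})$ by dynamic programming over subsets. They leave the truncated problem unsolved, because an early truncation changes what later cuts see. For a *fixed* order, Mahankali, Woodruff and Zhang [8] obtain the factor $1+\varepsilon$ in time $\exp(O(n^2\chi^2\varepsilon^{-1}\log(n\chi/\varepsilon)))$. Also for a fixed order, Cedillo Vayson de Pradenne and Cotler [9] efficiently obtain either an additive error at bond dimension $\chi$, or the factor $1+\varepsilon$ at bond dimension $O(\chi/\varepsilon)$. To our knowledge, no algorithm polynomial in $d$ was known to achieve even a constant factor for the joint problem at fixed $\chi\ge2$.

This work solves the joint problem to within $1+\varepsilon$ in almost linear time, without enlarging the bond dimension. We build on dynamic programming over subsets [7,10], discretized MPS boundary data [9,11], enumeration of coefficients over a random sketch [8,12], and tensor-train sketches [13]. Three ingredients are new here. The first is a path cost that keeps a relative error guarantee under a data-independent discretization. The second is a short list of boundary data that depends on the set of placed qubits but not on their order. The third is a fast transform that evaluates the sketches for all these sets together.

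## 2. Joint optimization of MPS and permutation

We first rewrite the encoding loss as the length of a path. We then discretize the paths, show how to evaluate their lengths quickly, and bound the resulting error. Running times count exact arithmetic operations, with Gaussian samples at unit cost and SVDs at their usual polynomial cost.

### 2.1. Theory

Let $n\ge2$ and let $\psi\in\mathbb C^d$ be nonzero. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm and $A^+$ for the pseudoinverse. For $S\subseteq[n]$, the matrix $\psi_S$ has its rows indexed by the qubits in $S$ and its columns by the other qubits.

A mapping is an ordering $\pi=(q_1,\dots,q_n)$, with prefixes $S_k=\{q_1,\dots,q_k\}$. A vector $\phi$ is an MPS of bond dimension $\chi$ for $\pi$ if $\operatorname{rank}\phi_{S_k}\le\chi$ for all $k$. The minimal loss is

$$
\mathrm{OPT}=\min_\pi\ \min_\phi\ \|\psi-\phi\|^2 ,\tag{1}
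$$

where $\phi$ ranges over these MPS. For a unit vector $\psi$, this is also the smallest achievable infidelity, and normalizing a nonzero $\phi$ gives infidelity at most $\|\psi-\phi\|^2$.

A *remainder at $S$* is a matrix $Y$ whose columns are indexed by the qubits outside $S$. For $q\notin S$, let $Y^{[q]}$ be the remainder at $S\cup\{q\}$ obtained by moving the index of $q$ from the columns to the rows. We define $Y^{[T]}$ for a set $T$ in the same way. The Gram matrix of $Y^{[q]}$ is the partial trace of $Y^\dagger Y$ over $q$.

For two remainders at the same set and $s\ge0$, define

$$
D_s(M,Y)=\operatorname{tr}\,(M^\dagger M-e^{s}\,Y^\dagger Y)_+ ,\tag{2}
$$

where $(\cdot)_+$ denotes the positive part. This is the quantum hockey-stick divergence of the two Gram matrices, for which parts (a) and (b) below are standard [14].

A linear map $R$ is a *$\gamma$-embedding* of a subspace if $\big|\|Rv\|^2-\|v\|^2\big|\le\gamma\|v\|^2$ for all $v$ in that subspace.

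**Lemma 1.**

(a) $D_s(M,Y)$ is the minimum of $\operatorname{tr}E$ over all $E\succeq0$ with $M^\dagger M\preceq e^sY^\dagger Y+E$. In particular, it is nonincreasing in $s$.

(b) $D_{s+t}(M,Z)\le D_s(M,Y)+e^sD_t(Y,Z)$ and $D_s(M^{[q]},Y^{[q]})\le D_s(M,Y)$.

(c) $\|M\Pi\|^2\le D_s(M,Y)+e^s\|Y\Pi\|^2$ for every orthogonal projector $\Pi$.

(d) If $M=AY+F$ with $\|A\|_{\rm op}\le e^{s/4}$ and $0<s\le1$, then $D_s(M,Y)\le3\|F\|^2/s$.

(e) If $\gamma<1$ and $R$ is a $\gamma$-embedding of a subspace containing the rows of $M$ and $Y$, then $D_s(MR^\top,YR^\top)$ is within a factor $1\pm\gamma$ of $D_s(M,Y)$.

*Proof.* Put $H=M^\dagger M-e^sY^\dagger Y$. The matrix $E=H_+$ is feasible in (a). If $\Pi$ projects onto the positive eigenspace of $H$, every feasible $E$ satisfies $\operatorname{tr}E\ge\operatorname{tr}\Pi E\ge\operatorname{tr}\Pi H=\operatorname{tr}H_+$. This proves (a). Parts (b) and (c) follow by chaining the operator inequality in (a), taking its partial trace, or taking its trace against $\Pi$.

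For (d), put $\theta=e^{-s/2}$. Then $M^\dagger M\preceq\theta^{-1}(AY)^\dagger AY+(1-\theta)^{-1}F^\dagger F$. Moreover $\theta^{-1}\|A\|_{\rm op}^2\le e^s$ and $(1-\theta)^{-1}\le1+2/s\le3/s$.

For (e), write $M=M'B$ and $Y=Y'B$, where the rows of $B$ are an orthonormal basis of the subspace. Then $BR^\top=\Theta B'$, where $B'$ has orthonormal rows, $\Theta\succ0$ and $1-\gamma\preceq\Theta^2\preceq1+\gamma$. The factors $B$ and $B'$ do not affect $D_s$. The map $E\mapsto\Theta E\Theta$ is a bijection between the feasible sets of $(M',Y')$ and $(M'\Theta,Y'\Theta)$, and it changes traces by a factor within $1\pm\gamma$. ∎

Let $Y_0$ be the remainder at $\emptyset$ whose first row is $\psi$ and whose other $\chi-1$ rows are zero. Any sequence of remainders starting from $Y_0$ can be turned into an MPS.

**Lemma 2.** Fix $\pi$ and numbers $s_k\ge0$. For $1\le k<n$, let $Y_k$ be any remainder at $S_k$ with $\chi$ rows. In time $d\cdot\mathrm{poly}(n,\chi)$ one can construct an MPS $\phi$ of bond dimension $\chi$ for $\pi$ with

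$$
\|\psi-\phi\|^2\le e^{s_1+\dots+s_{n-1}}\sum_{k=1}^{n-1}D_{s_k}\big(Y_{k-1}^{[q_k]},Y_k\big).\tag{3}
$$

*Proof.* Set $\phi_{n-1}=Y_{n-1}$. For $k=n-1,\dots,1$, define

$$
B_k=Y_{k-1}^{[q_k]}\phi_k^+,\qquad \phi_{k-1}^{[q_k]}=B_k\phi_k .
$$

The first row $\phi$ of $\phi_0$ is an MPS with the $2\chi\times\chi$ tensors $B_1,\dots,B_{n-1}$ and the last tensor $\phi_{n-1}$. With $\Pi=1-\phi_k^+\phi_k$, Lemma 1(c) gives

$$
\|Y_{k-1}-\phi_{k-1}\|^2=\|Y_{k-1}^{[q_k]}\Pi\|^2\le D_{s_k}\big(Y_{k-1}^{[q_k]},Y_k\big)+e^{s_k}\|Y_k\Pi\|^2 .
$$

Since $\phi_k\Pi=0$, we have $\|Y_k\Pi\|\le\|Y_k-\phi_k\|$. Iterating proves (3). ∎

Conversely, an optimal MPS supplies a short path. Fix a minimizer $(\pi^*,\phi^*)$ of (1). It has $\phi^*\ne0$, because a multiple of a basis state does better than zero. For the prefixes $S_k$ of $\pi^*$, let the columns of $U_k$ be an orthonormal basis of the column space of $\phi^*_{S_k}$, with $U_0=1$. Put

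$$
X_k=U_k^\dagger\psi_{S_k},\qquad \Delta_k=\psi_{S_k}-U_kX_k,\qquad a_k=D_0\big(X_{k-1}^{[q_k]},X_k\big).
$$

**Lemma 3.** Each $X_k$ has at most $\chi$ rows, $\|\Delta_k\|^2\le\mathrm{OPT}$, and $\sum_{k=1}^{n-1}a_k\le\mathrm{OPT}$.

*Proof.* The first claim is the rank constraint. The second follows from $\Delta_k=(1-U_kU_k^\dagger)(\psi-\phi^*)_{S_k}$. The column spaces are nested, so $U_k=(U_{k-1}\otimes1)W_k$ for an isometry $W_k$. Hence $X_k=W_k^\dagger X_{k-1}^{[q_k]}$ and $a_k=\|X_{k-1}\|^2-\|X_k\|^2$. The sum telescopes to $\|\Delta_{n-1}\|^2$. ∎

By Lemmas 2 and 3, OPT is exactly the length of a shortest path of remainders with step cost $D_0$. Allowing $s_k>0$ makes this path stable under rounding. A rounding error proportional to the remainder is absorbed by $e^{s_k}$, even when OPT is far smaller than $\|\psi\|^2$.

### 2.2. Finding a near-optimal permutation

We place the qubits in $K$ blocks of at most $b$ qubits. Inside a block we try every order and every tensor on a grid. At the end of a block, called a *checkpoint*, we replace the remainder by one from a list that depends only on the set of placed qubits. Different histories therefore merge at the checkpoints.

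For $0<\varepsilon\le1$, set

$$
b=\min\{n,\lceil(n/\varepsilon)^{2/3}\rceil\},\qquad K=\lceil n/b\rceil,\qquad s=\frac{\varepsilon}{20K},\qquad \nu=\frac sb,
$$

$$
\ell=\lceil10^4\chi/s^2\rceil,\qquad m=\lceil10^3n^2(\ell2^b+n)/s^2\rceil .
$$

**Grids.** Let $\mathcal G(p,r,\delta)$ consist of the $p\times r$ matrices whose entries have real and imaginary parts in $[-2,2]\cap(\delta/\sqrt{2pr})\mathbb Z$. Every $p\times r$ matrix of operator norm at most 2 is within Frobenius distance $\delta$ of this set. We use

$$
\mathcal Q=\mathcal G(\chi,2\chi,\nu/3),\qquad \mathcal C=\mathcal G(\chi,\ell,s/32).
$$

**Sketches.** A *Gaussian matrix* with $p$ rows has independent standard complex Gaussian entries scaled to variance $1/p$. Draw an $m\times2m$ Gaussian matrix $G_j$ for each qubit $j$. The linear map $R_S$, from the qubits in $S$ to $\mathbb C^m$, is defined as follows. Start a register in the first basis vector of $\mathbb C^m$. For each $j\in S$ in increasing order, apply $G_j$ to the register and qubit $j$, which absorbs that qubit.

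Let $R'_S$ be defined in the same way from independent matrices $G'_j$. Let $\Gamma$ be an independent $\ell\times m$ Gaussian matrix, and put $L_S=\Gamma R'_S$. These maps always use the natural order of the qubits, whichever mapping is being tested.

**Search graph.** The source is at $\emptyset$ and carries $Y_0$. The sink is at $[n]$. For each $S$ with $|S|\in\{b,2b,\dots,(K-1)b\}$ and each $C\in\mathcal C$, there is a node at $S$ carrying the remainder $CL_S\psi_S$.

Consider a node at $S$ with remainder $Y_k$, where $k=|S|$, and let $r=\min\{b,n-k\}$. An outgoing edge is specified by three choices:

- an ordered list $q_{k+1},\dots,q_{k+r}$ of unplaced qubits, forming a set $T$;
- matrices $Q_1,\dots,Q_{r-1}\in\mathcal Q$;
- a target node at $S\cup T$.

Put $M_i=Y_{k+i-1}^{[q_{k+i}]}$ for $1\le i\le r$, and $Y_{k+i}=Q_iM_i$ for $i<r$. Let $Y_{k+r}$ be the remainder of the target. The cost of the edge is

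$$
\sum_{i=1}^{r-1}D_{2\nu}(M_i,Y_{k+i})+D_{3s}(M_r,Y_{k+r}),\tag{4}
$$

with the last term omitted when the target is the sink. The *sketched cost* is (4) after applying $R_J$ to the column indices in $J=[n]\setminus(S\cup T)$ of every remainder.

```
Algorithm 1: Joint search for mapping and MPS
Input:      amplitude vector ψ, bond dimension χ, accuracy ε
Output:     mapping π and an MPS φ of bond dimension χ for π
Initialize: draw the Gaussian matrices G_j, G'_j and Γ
1: compute the arrays Z_{S,T} of Section 2.3
2: find a source-to-sink path of minimum sketched cost
   by dynamic programming over the K layers of edges
3: read off π and compute the unsketched remainders on that path
4: return π and the MPS given by Lemma 2
```

**Theorem 1.** For every $\psi$, $\chi\ge1$ and $0<\varepsilon\le1$, the output of Algorithm 1 satisfies

$$
\|\psi-\phi\|^2\le(1+\varepsilon)\,\mathrm{OPT}
$$

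with probability at least $0.9$. The running time is

$$
d\cdot\exp\!\Big(O\big(\chi^2(n/\varepsilon)^{2/3}\log(n\chi/\varepsilon)\big)\Big).\tag{5}
$$

The bound (5) is $d^{1+o(1)}$ for fixed $\chi$ and $\varepsilon$, and more generally whenever $\chi^3/\varepsilon=o(n^{1/2}/\log^{3/2}n)$. Repeating the algorithm and keeping the best output reduces the failure probability exponentially. The next two subsections prove the theorem.

### 2.3. Sketching all cuts together

For disjoint $S$ and $T$ with $|T|\le b$, and $J=[n]\setminus(S\cup T)$, define

$$
Z_{S,T}=(L_S\otimes1_T\otimes R_J)\psi .
$$

The sketched cost of an edge is determined by $Z_{S,T}$, $Z_{S\cup T,\emptyset}$ and the grid matrices involved. This includes the edges from the source: $L_\emptyset$ is almost surely a nonzero column, so $Y_0=CL_\emptyset\psi_\emptyset$ for some $C$.

Computing these arrays separately would take time at least quadratic in $d$. The following version of Yates's method [15] shares the work.

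**Lemma 4.** For fixed $T$, the arrays $(R'_S\otimes1_T\otimes R_J)\psi$, for all partitions of $[n]\setminus T$ into $S$ and $J$, can be computed in total time $O(nm^3d)$.

*Proof.* Attach two $m$-dimensional registers to $\psi$, and process the qubits outside $T$ in increasing order. At qubit $j$, replace each current array by two arrays. In one, $G'_j$ absorbs the qubit into the first register. In the other, $G_j$ absorbs it into the second. The number of arrays doubles and their size halves, so there are always $m^2d$ entries in total. Each new entry costs $O(m)$ operations. ∎

The next lemma collects standard properties of such sketches (compare [8,13]). Appendix A gives a proof.

**Lemma 5.**

(a) For $0<\gamma\le1$, the map $R_S$ fails to be a $\gamma$-embedding of a fixed $h$-dimensional subspace with probability at most $2n\,81^he^{-m\gamma^2/(64n^2)}$. For $\Gamma$, the corresponding bound is $2\cdot81^he^{-\ell\gamma^2/64}$.

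(b) For fixed $u,v$, we have $\mathbb E\|L_Sv\|^2=\|v\|^2$ and

$$
\mathbb E\,|\langle L_Su,L_Sv\rangle-\langle u,v\rangle|^2\le3\|u\|^2\|v\|^2/\ell .
$$

Condition on the maps $L_S$. Let $\mathcal V_{S,T}$ be the span of the rows of $(L_S\psi_S)^{[T]}$ and of $L_{S\cup T}\psi_{S\cup T}$. Its dimension is at most $2\ell2^b$. By Lemma 5(a), the probability that $R_J$ fails to be an $s$-embedding of $\mathcal V_{S,T}$ for some pair $(S,T)$ is at most

$$
3^n\cdot2n\cdot81^{2\ell2^b}e^{-15(\ell2^b+n)}<0.01 .
$$

Every remainder on an edge has its rows in $\mathcal H\otimes\mathcal V_{S,T}$, where $\mathcal H$ is the space of the still unplaced qubits of $T$. If $R_J$ is an $s$-embedding of $\mathcal V_{S,T}$, then $1\otimes R_J$ is an $s$-embedding of this product space. Lemma 1(e) therefore shows that, with probability at least $0.99$,

$$
\text{every sketched edge cost is within a factor }1\pm s\text{ of its true cost.}\tag{6}
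$$

### 2.4. Encoding error and running time

We now show that the graph contains a path of cost close to OPT. One lemma handles the steps inside a block, and another handles the checkpoints.

**Lemma 6.** Let $M$ and $X$ be remainders at the same set, with $2\chi$ rows and at most $\chi$ rows, respectively. For every $t\ge0$ there is $Q\in\mathcal Q$ such that

$$
e^{-2\nu}D_{2\nu}(M,QM)+D_{t+\nu}(QM,X)\le e^\nu D_t(M,X).
$$

*Proof.* Choose $E\succeq0$ with $M^\dagger M\preceq e^tX^\dagger X+E$ and $\operatorname{tr}E=D_t(M,X)$. Stack $e^{t/2}X$ and $E^{1/2}$ into a matrix $B$, so that $M^\dagger M\preceq B^\dagger B$. Then $M=VB$, where $V=MB^+$ satisfies $\|V\|_{\rm op}\le1$ (Douglas's factorization [16]). Splitting $V$ into two blocks gives

$$
M=e^{t/2}V_1X+V_2E^{1/2}.
$$

The block $V_1$ has at most $\chi$ columns. Let $P$ be a rank-$\chi$ orthogonal projector whose range contains them. Then $(1-P)M=(1-P)V_2E^{1/2}$, and so

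$$
E_0:=M^\dagger(1-P)M\preceq E .
$$

Write $P=Q_0^\dagger Q_0$, where $Q_0$ has $\chi$ orthonormal rows, and choose $Q\in\mathcal Q$ within $\nu/3$ of $Q_0$. Then $P-\nu\preceq Q^\dagger Q\preceq P+\nu$.

The lower bound gives $(1-\nu)M^\dagger M\preceq(QM)^\dagger QM+E_0$. Since $(1-\nu)^{-1}\le e^{2\nu}$, we obtain

$$
D_{2\nu}(M,QM)\le e^{2\nu}\operatorname{tr}E_0 .
$$

The upper bound gives

$$
(QM)^\dagger QM\preceq(1+\nu)M^\dagger M-E_0\preceq e^{t+\nu}X^\dagger X+\big((1+\nu)E-E_0\big).
$$

The last bracket is positive semidefinite, so $D_{t+\nu}(QM,X)\le e^\nu\operatorname{tr}E-\operatorname{tr}E_0$. Combining the two estimates cancels $\operatorname{tr}E_0$. ∎

**Lemma 7.** With probability at least $0.94$, there are matrices $C_k\in\mathcal C$, for $k=b,2b,\dots,(K-1)b$, such that the remainders $Y_k=C_kL_{S_k}\psi_{S_k}$ along $\pi^*$ satisfy

$$
\sum_k\big(D_s(Y_k,X_k)+D_s(X_k,Y_k)\big)\le Ks\cdot\mathrm{OPT}.
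$$

The proof is in Appendix B.

*Proof of Theorem 1.* Assume (6) and the event of Lemma 7. They hold together with probability at least $0.93$. We construct a path that follows $\pi^*$ and passes through the nodes of Lemma 7.

Consider a block of length $r$ that starts after $k$ qubits. Let $c_i$ be the $i$-th term of (4), and put

$$
u_i=D_{s+i\nu}(Y_{k+i},X_{k+i}),\qquad t_i=s+(i-1)\nu\le2s .
$$

By Lemma 1(b),

$$
D_{t_i}(M_i,X_{k+i})\le u_{i-1}+e^{2s}a_{k+i}.\tag{7}
$$

For $i=1,\dots,r-1$ in turn, choose $Q_i$ by Lemma 6. This gives

$$
e^{-2\nu}c_i+u_i\le e^\nu\big(u_{i-1}+e^{2s}a_{k+i}\big).
$$

Multiply by $e^{-i\nu}$, sum over $i$, and use $(r+1)\nu\le2s$. The result is

$$
\sum_{i<r}c_i+u_{r-1}\le e^{2s}\Big(u_0+e^{2s}\sum_{i<r}a_{k+i}\Big).
$$

If the block ends at a checkpoint, then $t_r+s\le3s$, (7) and Lemma 1(b) give

$$
c_r\le u_{r-1}+e^{2s}\big(a_{k+r}+D_s(X_{k+r},Y_{k+r})\big).
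$$

For the first block $u_0=0$, and for the others $u_0=D_s(Y_k,X_k)$. Summing over the blocks and applying Lemmas 3 and 7 bounds the cost of this path by $e^{4s}(1+Ks)\,\mathrm{OPT}$.

By (6), the true cost of the path selected by the algorithm is larger by a factor of at most $(1+s)/(1-s)\le e^{3s}$. On any path, the subscripts of $D$ sum to at most $K(2\nu b+3s)=5Ks$. Lemma 2 now yields

$$
\|\psi-\phi\|^2\le e^{5Ks+7s}(1+Ks)\,\mathrm{OPT}\le e^{0.65\varepsilon}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.
$$

It remains to bound the time. Put $\lambda=\log(n\chi/\varepsilon)$. Then $m=2^be^{O(\lambda)}$, $\log|\mathcal Q|=O(\chi^2\lambda)$ and $\log|\mathcal C|=O(\chi\ell\lambda)$.

There are at most $(n+1)^b$ sets $T$, so Step 1 takes time $d\,e^{O(b\lambda)}$ by Lemma 4. Steps 3 and 4 take time $d\cdot\mathrm{poly}(m)$.

The graph has at most $d\,|\mathcal C|^2(n|\mathcal Q|)^b$ edges. Each sketched cost involves matrices with at most $m2^b$ columns and takes time $e^{O(b+\lambda)}$. If $K=1$, the grid $\mathcal C$ is not used and its factor is absent. If $K\ge2$, then $K\le2n/b$ and $b\ge(n/\varepsilon)^{2/3}$, so $\ell=O(\chi(n/\varepsilon)^{2/3})$. In both cases $b\le2(n/\varepsilon)^{2/3}$, and (5) follows. ∎

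The exponent of $d$ cannot be lowered for $\chi\ge2$. Let $\psi=(|0^n\rangle+|x\rangle)/\sqrt2$ for a uniformly random $x\ne0^n$. Then $\mathrm{OPT}=0$, so any relative guarantee requires identifying $x$. An algorithm that reads $r$ amplitudes does so with probability at most $(r+1)/(d-1)$.

### 2.5. Large bond dimensions

The bound (5) grows exponentially in $\chi^2$. For large $\chi$, Lemma 4 gives a second algorithm that is polynomial in $\chi$. Let $\tau(S)$ be the sum of the squared singular values of $\psi_S$ beyond the largest $\chi$.

**Theorem 2.** In time $d\cdot\mathrm{poly}(n,\chi,1/\varepsilon)$, and with probability at least $0.9$, one can estimate all $2^n$ numbers $\tau(S)$ within a factor $1\pm\varepsilon/4$. One can also find a mapping for which MPS-SVD has squared error at most $(1+\varepsilon)(n-1)\,\mathrm{OPT}$.

*Proof.* Appendix C gives the estimates $\tilde\tau(S)$. A dynamic program over subsets minimizes $\sum_k\tilde\tau(S_k)$ over all mappings in time $O(nd)$. The squared error of MPS-SVD is at most $\sum_{k=1}^{n-1}\tau(S_k)$ [3, Theorem 2.2]. Every prefix of $\pi^*$ has $\tau(S_k)\le\mathrm{OPT}$, and $(1+\varepsilon/4)/(1-\varepsilon/4)\le1+\varepsilon$. ∎

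## 3. Comparison with the MPS-SVD search

The search of Ref. [4] returns an MPS that is feasible in (1). The squared error in Theorem 1 therefore exceeds that of the search by a factor of at most $1+\varepsilon$ on any input. In the other direction, the gap can grow linearly with $n$. The construction is related in spirit to the lower bounds of Fahrbach and Ghadiri for the Tucker format [17].

**Theorem 3.** Let $\chi=2$, let $n\ge6$ be even, and let $\delta>0$. There is a state with $\mathrm{OPT}>0$ such that:

(a) for every mapping, MPS-SVD has squared error at least $(n/2-2-\delta)\,\mathrm{OPT}$;

(b) for one of the mappings that minimize the MPS-SVD error, every MPS of bond dimension 2 has squared error at least $(n/2-2-\delta)\,\mathrm{OPT}$.

The proof is in Appendix D. By (b), the loss cannot always be repaired by optimizing the tensors after the search has chosen the mapping. Table 1 summarizes the guarantees.

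**Table 1.** Guarantees on the squared error at output bond dimension $\chi$.

| Method | Mapping | Guarantee | Time for fixed $\chi$ and accuracy |
|---|---|---|---|
| Ref. [4] | optimized | factor $\Theta(n)$ in the worst case | $d^{O(\log\log d)}$ |
| Ref. [7] | optimized | exact representation only | $O(d^{5/2})$ |
| Ref. [8] | fixed | factor $1+\varepsilon$ | $d^{O(\log d\,\log\log d)}$ |
| Ref. [9] | fixed | additive error | $\mathrm{poly}(d)$ |
| Theorem 1 | optimized | factor $1+\varepsilon$ | $d^{1+o(1)}$ |
| Theorem 2 | optimized | factor $(1+\varepsilon)(n-1)$ | $d\,\mathrm{polylog}\,d$ |

## 4. Discussion

For fixed bond dimension and accuracy, a near-optimal mapping and a near-optimal MPS can be found in almost the time needed to read the data. The guarantee is relative, so it remains informative for highly compressible data. It requires no assumption on the input or its singular values.

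The method also accommodates a routing budget. Undoing a mapping on a line takes as many adjacent SWAP gates as the mapping has inversions. Placing $q$ after $S$ adds one inversion for each unplaced qubit with a smaller index. Recording this count in each node enlarges the graph by a factor $O(n^2)$. The same proof then gives the factor $1+\varepsilon$ relative to the best encoding within any prescribed budget.

These results are asymptotic and assume exact arithmetic. The grids are far too large to compete with a direct search on ten-qubit images, and we report no numerical experiments. It remains open whether the factor $1+\varepsilon$ can be reached in time $d\,\mathrm{polylog}\,d$ for fixed $\chi$ and $\varepsilon$.

## Appendix A. Gaussian sketches

We prove Lemma 5. Let $G$ be a Gaussian matrix with $p$ rows, acting on the first factor of a unit vector $v$. By the Schmidt decomposition, $\|(G\otimes1)v\|^2$ is a convex combination of Gamma variables with shape $p$ and mean 1. By convexity, its moment generating function is at most $(1-\theta/p)^{-p}$ for $\theta<p$. The Chernoff bound then gives, for $0<\eta\le1$,

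$$
\Pr\big[\,\big|\|(G\otimes1)v\|^2-1\big|>\eta\,\big]\le2e^{-p\eta^2/4}.
$$

Apply this conditionally at each of the at most $n$ stages of $R_S$, with $\eta=\gamma/(4n)$. A fixed unit vector keeps its squared norm within $\gamma/2$, except with probability $2ne^{-m\gamma^2/(64n^2)}$.

The unit sphere of an $h$-dimensional complex space has a $1/4$-net with at most $81^h$ points. The norm of a Hermitian form is at most twice its largest absolute value on such a net. A union bound proves (a) for $R_S$, and the same argument with one stage proves it for $\Gamma$.

For (b), one stage preserves $\langle u,v\rangle$ in expectation. The variance is $\|\operatorname{tr}_2(vu^\dagger)\|^2/p\le\|u\|^2\|v\|^2/p$, where $\operatorname{tr}_2$ traces out the untouched factor. By the Cauchy–Schwarz inequality, the stage multiplies $\|u\|^2\|v\|^2$ by at most $1+1/p$ in expectation.

The successive inner products form a martingale, so their conditional variances add. The total variance is at most

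$$
\big((1+1/m)^n(1+1/\ell)-1\big)\|u\|^2\|v\|^2 .
$$

Since $m\ge n\ell$, the coefficient is at most $e^{2/\ell}-1\le3/\ell$. ∎

## Appendix B. Checkpoint remainders

We prove Lemma 7. At a checkpoint $k$, abbreviate $U=U_k$, $X=X_k$, $\Delta=\Delta_k$ and $L=L_{S_k}$. Thus $\psi_{S_k}=UX+\Delta$ and $U^\dagger\Delta=0$.

Apply Lemma 5(a) with $\gamma=1/4$ and $h\le\chi$, first to $R'_{S_k}$ and then to $\Gamma$. Our choices of $m$ and $\ell$ give, with probability at least $0.99$ and at all checkpoints,

$$
\tfrac12\preceq(LU)^\dagger LU\preceq2 .\tag{8}
$$

Define

$$
\xi_k=8\|U^\dagger L^\dagger L\Delta\|^2+2(s/32)^2\|L\Delta\|^2 .
$$

Applying Lemma 5(b) to the columns of $U$ and $\Delta$, and then Lemma 3, gives

$$
\mathbb E\,\xi_k\le\big(24\chi/\ell+s^2/512\big)\mathrm{OPT}\le s^2\,\mathrm{OPT}/200 .
$$

By Markov's inequality, with probability at least $0.95$,

$$
\sum_k\xi_k\le Ks^2\,\mathrm{OPT}/10 .\tag{9}
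$$

If $\mathrm{OPT}=0$, all $\xi_k$ vanish and (9) holds trivially.

Assume (8) and (9). Let $I_0$ be the isometry that pads $X$ with zero rows to $\chi$ rows. The matrix $I_0(LU)^+$ has operator norm at most $\sqrt2$. Choose $C_k=I_0(LU)^++N$ in $\mathcal C$ with $\|N\|\le s/32$. Then

$$
Y_k=AX+F,\qquad A=I_0+NLU,\qquad F=C_kL\Delta .
$$

We have $(LU)^+=((LU)^\dagger LU)^{-1}U^\dagger L^\dagger$, so (8) gives $\|F\|^2\le\xi_k$. It also gives $\|NLU\|_{\rm op}\le s/16$. Hence $A$ has full column rank, and both $\|A\|_{\rm op}$ and $\|A^+\|_{\rm op}$ are at most $e^{s/4}$.

Apply Lemma 1(d) to $Y_k=AX+F$ and to $X=A^+Y_k-A^+F$. This gives

$$
D_s(Y_k,X)+D_s(X,Y_k)\le\frac{3(1+e^{s/2})}{s}\,\xi_k\le\frac8s\,\xi_k .
$$

Summing over $k$ and using (9) proves the lemma. ∎

## Appendix C. Truncation errors of all cuts

We use the projection-cost argument of Cohen et al. [18]. Write a matrix as $M=A+B$, where $A$ is its rank-$\chi$ truncated SVD. Suppose that $R$ is a $\gamma$-embedding of every subspace spanned by the rows of $A$ together with two rows of $B$. Put $\Omega=R^\top\overline R-1$. For row vectors $x,y$ in one such subspace, $|x\Omega y^\dagger|\le\gamma\|x\|\|y\|$.

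Let $P$ be an orthogonal projector of rank at most $\chi$, and put $P'=1-P$. Then

$$
\|P'MR^\top\|^2-\|P'M\|^2=\operatorname{tr}(P'A\Omega A^\dagger P')+2\operatorname{Re}\operatorname{tr}(P'A\Omega B^\dagger)+\operatorname{tr}(B\Omega B^\dagger)-\operatorname{tr}(PB\Omega B^\dagger).
$$

Working row by row bounds the first three terms in absolute value by $\gamma\|P'A\|^2$, $2\gamma\|P'A\|\|B\|$ and $\gamma\|B\|^2$. The fourth is at most $\sqrt\chi\,\|B\Omega B^\dagger\|\le\sqrt\chi\,\gamma\|B\|^2$.

We have $\|P'A\|\le\|P'M\|$ because $AB^\dagger=0$, and $\|B\|\le\|P'M\|$ by the Eckart–Young theorem. The difference is therefore at most $5\sqrt\chi\,\gamma\|P'M\|^2$ in absolute value. Minimizing over $P$ shows that $R$ preserves the squared rank-$\chi$ truncation error within a factor $1\pm5\sqrt\chi\,\gamma$.

Take $\gamma=\varepsilon/(50\sqrt\chi)$. Apply this result to $\psi_S$ with $R_{[n]\setminus S}$, and then to the transpose of the sketched matrix with the independent map $R'_S$. Over all $S$, at most $d(d^2+m^2)$ subspaces of dimension at most $\chi+2$ must be embedded. By Lemma 5(a), this succeeds with probability at least $0.9$ for a new choice of register dimension

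$$
m=O\big(n^2(\chi+n+\log(1/\varepsilon))/\gamma^2\big).
$$

Let $\tilde\tau(S)$ be the squared truncation error of the resulting $m\times m$ matrix. It is within a factor $(1\pm\varepsilon/10)^2$, and hence $1\pm\varepsilon/4$, of $\tau(S)$. Lemma 4 with $T=\emptyset$, followed by one SVD per set, computes all these numbers in time $O(nm^3d)$. ∎

## Appendix D. A hard input for the MPS-SVD search

We prove Theorem 3. Group the qubits into pairs $\{2j-1,2j\}$, and let $|p_j\rangle$ be the basis state with ones exactly on pair $j$. For small $\beta>0$ and $\alpha=(1+\beta)\beta$, take

$$
\psi=|0^n\rangle+\alpha|1^n\rangle+\beta\sum_{j=1}^{n/2}|p_j\rangle .
$$

Normalization does not affect error ratios. The vector $(|00\rangle+\beta|11\rangle)^{\otimes n/2}$ has bond dimension 2 in the natural order. Comparing with it gives $\mathrm{OPT}\le(1+o(1))\beta^2$ as $\beta\to0$ with $n$ fixed.

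The squared error of MPS-SVD is the sum of the squared singular values it discards. Call a pair *opened* once one of its qubits has been placed. Call a remainder *standard* if, up to a unitary on the left, its rows are

$$
x\langle0\cdots0|+y\sum_{j\text{ unopened}}\langle p_j|\qquad\text{and}\qquad\alpha\langle1\cdots1|,
$$

with $|x|\ge1/2$ and $|y|\le\beta$.

Suppose that a qubit is placed from a standard remainder and at least three qubits remain. The new matrix has the two standard rows. If the qubit opens a pair, there is also a row of norm $|y|$ supported on the single excitation of its partner. These rows are orthogonal. The step therefore discards $|y|^2$ if it opens a pair and nothing otherwise, and the remainder stays standard. In any mapping, at most one pair is still unopened after step $n-3$.

*Case 1: $q_1$ and $q_2$ belong to different pairs.* At step 2 there are four orthogonal rows: the two standard rows with $y=\beta$, and two rows of norm $\beta$. This step discards $2\beta^2$. At least $n/2-3$ further pairs are opened by step $n-3$, so the total error is at least $(n/2-1)\beta^2$.

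*Case 2: $q_1$ and $q_2$ form a pair.* The first two steps discard nothing. At step 3 the nonzero rows are

$$
w=\langle0\cdots0|+\beta\sum_{j\text{ unopened}}\langle p_j|,\qquad\beta\langle0\cdots0|,\qquad\alpha\langle1\cdots1|,
$$

and a single-excitation row of norm $\beta$. Only the first two rows overlap. Their block has singular values $\sigma_1\ge\|w\|\ge1$ and $\sigma_2\le\beta$. The step therefore discards $\beta^2+\sigma_2^2$.

It keeps the row of norm $\alpha$ and a row $cw+c'\beta\langle0\cdots0|$ with $|c|^2+|c'|^2=1$. From $\|w\|\le\sigma_1\le|c|\|w\|+\beta$ we get $|c|\ge1-\beta$. The remainder is thus standard with $y=c\beta$, and the total error is at least

$$
e_*=\beta^2+\sigma_2^2+(n/2-3)|c|^2\beta^2 .
$$

The value $e_*$ is the same for all mappings in Case 2. It is attained whenever the last two qubits also form a pair. Indeed, the matrix at step $n-2$ then has two nonzero rows, and the one at step $n-1$ has two columns.

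Since

$$
(n/2-2)(1-\beta)^2\beta^2\le e_*\le(n/2-1)\beta^2,
$$

the minimum MPS-SVD error over all mappings is $e_*$. This proves (a) for sufficiently small $\beta$. It also shows that $\mathrm{OPT}>0$, because $e_*\le(n-1)\,\mathrm{OPT}$.

For (b), place the first pair, then one qubit from each of the $n/2-2$ middle pairs, then their partners, and finally the last pair. This mapping attains $e_*$. At its central cut, $\psi_S$ has one singular value at least 1, one equal to $\alpha$, and $n/2-2$ equal to $\beta$. Every MPS of bond dimension 2 for this mapping therefore has squared error at least $(n/2-2)\beta^2$. ∎
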